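# The minimum degree threshold for vertex-colouring 2-edge-weightings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Yu and Zhang proved that a graph has a vertex-colouring $\{1,2\}$-edge-weighting if it is 3-connected and bipartite, or if $\delta\ge 8\chi$. We strengthen both results, for every pair of distinct real weights. For bipartite graphs, minimum degree 3 suffices, even with arbitrary preassigned vertex weights. For general graphs, minimum degree $\omega+O(\omega^{0.998})$ suffices, where $\omega$ is the clique number. The first bound is sharp and the second is asymptotically sharp.

## 1. Introduction

Graphs are finite and simple. We write $d(v)$ for the degree of $v$, and $\delta(G),\chi(G),\omega(G)$ for the minimum degree, chromatic number and clique number. A map $w:E(G)\to\{a,b\}$ is a *proper* (or *vertex-colouring*) *$\{a,b\}$-weighting* if the sums $\sum_{e\ni v}w(e)$ differ at adjacent vertices.

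The three weights $1,2,3$ suffice for every graph without isolated edges, as conjectured by Karoński, Łuczak and Thomason [7] and proved by Keusch [9]. For two weights, existence is NP-complete even for cubic planar graphs [13].

### Previous results

**Bipartite graphs.** The main theorem of Lu, Yu and Zhang [11] says that every 3-connected bipartite graph has a proper $\{1,2\}$-weighting. Lu [10] weakened the connectivity assumption. Thomassen, Wu and Zhang [16] showed that the only connected bipartite exceptions are the *odd multi-cacti*, so minimum degree 3 suffices.

Madarasi and Szeidemann [14] recently extended this characterisation to all $a\ne b$ with $ab(a+b)\neq0$. For the remaining pairs, which up to scaling are $\{0,1\}$ and $\{-1,1\}$, the characterisation is false in general. It holds for bridgeless graphs in the first case [12] and for 2-connected graphs in the second [4].

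**General graphs.** A proper $\{1,2\}$-weighting exists if $\delta(G)\ge12\chi(G)$ [1], and in fact if $\delta(G)\ge 8\chi(G)$ [11]. For odd $k\ge 3$, it also exists if $G$ is $k$-colourable and $(6k-7)$-edge-connected [16]. These are the best conditions of this kind that I know.

### New results

**Theorem 1.** *Let $G$ be bipartite with $\delta(G)\ge3$. For all reals $a\ne b$ and every $\varphi:V(G)\to\mathbb R$, there is $w:E(G)\to\{a,b\}$ such that $\varphi(v)+\sum_{e\ni v}w(e)$ is a proper vertex colouring.*

The case $\varphi=0$, $ab(a+b)\ne0$ follows from [14]. Theorem 1 adds the two missing pairs with no connectivity assumption, and it allows arbitrary $\varphi$. In particular, each edge may have its own list $\{a_e,a_e+s\}$, for a fixed $s\ne0$. The cycle $C_6$ shows that 3 cannot be lowered.

Our main result removes bipartiteness, and needs no bound on the chromatic number.

**Theorem 2.** *There is an absolute constant $C$ such that every graph $G$ with*
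$$\delta(G)\ge\omega(G)+C\,\omega(G)^{0.998}$$
*has a proper $\{a,b\}$-weighting for all reals $a\neq b$.*

Thus a constant minimum degree suffices for all triangle-free graphs. The coefficient 1 of $\omega(G)$ is optimal, even with $\chi$ in place of $\omega$. Indeed, $K_k$ has no proper $\{a,b\}$-weighting for $k\ge2$, because every graph on $k$ vertices has two equal degrees.

Since $k\le3(k-2)$ for $k\ge3$, the two theorems combine into one statement. Its case $k=2$ contains the main theorem of [11].

**Corollary 3.** *For $k\ge2$, every $k$-colourable graph of minimum degree at least $k+1+3C(k-2)^{0.998}$ has a proper $\{a,b\}$-weighting for all $a\ne b$. Minimum degree $k-1$ does not suffice.*

We make no attempt to optimise the exponent.

### Reformulation

Let $H$ be the spanning subgraph formed by the edges of weight $b$, and put
$$p(v)=\left\lfloor\frac{\varphi(v)+a\,d(v)}{b-a}\right\rfloor,\qquad c(v)=p(v)+d_H(v),$$
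with $\varphi=0$ for Theorem 2. Vertices with equal sums have equal values of $c$. So it suffices to find $H$ for which $c$ is a proper colouring.

## 2. Proof of Theorem 1

We use the parity method of [7, 11]. Vertices $v$ for which $G-N[v]$ is connected are already exploited in [11]. The next lemma, a standard extremal argument (compare the moplexes of [5]), gives a substitute that always exists.

**Lemma 4.** *A connected bipartite graph with at least three vertices has a vertex partition into nonempty sets $M,S,R$ such that $G[R]$ is connected, every vertex of $M$ has neighbourhood exactly $S$, and every vertex of $S$ has a neighbour in $R$.*

*Proof.* Choose a vertex $v$ and a nonempty connected set $R$ disjoint from $N[v]$, with $|R|$ maximum over all such choices. Let $S\neq\emptyset$ consist of the vertices outside $R$ with a neighbour in $R$. Let $M\ni v$ consist of the remaining vertices.

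If $v'\in M$ and $u\in S$ were nonadjacent, then $v'$ and $R\cup\{u\}$ would contradict maximality. So $M$ is complete to $S$. As $G$ has no triangle, $M$ is independent. ∎

**Lemma 5.** *Let $d\ge2$ and $t_1,\dots,t_d\in\mathbb Z$. For $x\in\{0,1\}^d$ put $h_i=\sum_{j\ne i}x_j-t_i$. There is an $x$ with $h_i\ne1$ for all $i$. If $d\ge3$, we can also require that some $h_i\notin\{0,1,2\}$, except possibly when $d=3$ and $t_1+t_2+t_3=0$.*

*Proof.* We use induction on $d$. The case $d=2$ is immediate, so let $d\ge3$.

Suppose no $t_i$ equals $-1$. Then $x=(0,\dots,0)$ has all the required properties unless every $t_i\in\{0,-2\}$. In that case $x=(1,\dots,1)$ gives $h_i=d-1-t_i\ge2$, and some $h_i\ge3$ unless $d=3$ and all $t_i=0$.

The case where no $t_i$ equals $d-2$ follows by the symmetry $x_i\mapsto1-x_i$, $t_i\mapsto d-3-t_i$, $h_i\mapsto2-h_i$.

So assume $t_1=-1$ and $t_2=d-2$, and set $x_1=0$, $x_2=1$. Whatever the other coordinates are, $h_1\ge2$, $h_2\le0$ and $h_1-h_2=d\ge3$. If $d\ge4$, choose $x_3,\dots,x_d$ by induction so that $h_i\ne1$ for $i\ge3$. If $d=3$, then $h_3=1-t_3\neq1$ unless $t=(-1,1,0)$. In that last case $\sum t_i=0$, and $x=(0,0,1)$ gives $h=(2,0,0)$. ∎

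*Proof of Theorem 1.* We may assume that $G$ is connected. Take $M,S,R$ from Lemma 4, with $S=\{u_1,\dots,u_d\}$ and $d\ge3$. Let $\gamma$ be the proper 2-colouring that equals $0$ on $S$ and $1$ on $M$.

For $\pi\in\{0,1\}$, call a vertex $u$ *wrong* if $c(u)\not\equiv\gamma(u)+\pi$. Congruences in this proof are modulo 2. Since $\sum c(u)\equiv\sum p(u)$, the parity of the number of wrong vertices does not depend on $H$.

In a connected graph one can prescribe the degree parities of a spanning subgraph at all vertices but one, by working up a spanning tree. So if the number of wrong vertices is even for some $\pi$, we can make it zero, and then $c$ is proper. Assume it is odd for both values of $\pi$.

It suffices to choose the edges of $H$ incident with $S$ so that, for some $v\in M$:

- **(i)** $c(u_i)\equiv c(v)$ and $c(u_i)\ne c(v)$ for all $i$;
- **(ii)** $c(v')\not\equiv c(v)$ for all $v'\in M\setminus\{v\}$.

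Indeed, for $\pi\equiv c(v)$ the only wrong vertex in $M\cup S$ is then $v$. Choose the edges inside $R$ so that at most one vertex of $R$ is wrong. The total is odd, so none is. Edges not at $v$ now join values of different parity, and edges at $v$ are handled by (i).

We show that (i) and (ii) can be achieved for every $p$. Given $v\in M$, let $x_i$ indicate whether $vu_i\in H$, and put $t_i=p(u_i)-p(v)$. Then $h_i=c(v)-p(u_i)-x_i$. If $r_i$ is the number of other $H$-edges at $u_i$, condition (i) says that
$$r_i\equiv h_i\quad\text{and}\quad r_i\ne h_i .$$

*Case $|M|=1$.* Choose $x$ by Lemma 5. Each $u_i$ has at least two edges to $R$, so we may choose $r_i\in\{0,1,2\}$ freely. Since $h_i\ne1$, one choice works.

*Case $M=\{v,v'\}$.* Choose $x$ by Lemma 5. At $u_i$ we use the edge $u_iv'$ and one edge to $R$. If $h_i=0$, put both in $H$. If $h_i=2$, put in neither. If $h_i\notin\{0,1,2\}$, either decision about $u_iv'$ can be completed to satisfy (i), so one such index lets us arrange (ii).

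We may exchange $v$ and $v'$. By Lemma 5 we are therefore done unless $d=3$, $3p(v)=\sum p(u_i)=3p(v')$, and all $h_i\in\{0,2\}$. In that case $\sum h_i=2\sum x_i$, so $d_H(v')=3-\sum x_i$. Hence $c(v')-c(v)=3-2\sum x_i$ is odd, which is (ii).

*Case $M=\{v,v',v''\}$.* The values of $h_i$ at the two constant vectors $x$ differ by $d-1\ge2$, so at least one of them lies outside $\{1,2\}$. As $d\ge3$, one constant vector gives two such indices, say $h_1,h_2\notin\{1,2\}$. Use this $x$.

Let $s_i\in\{0,1,2\}$ count the $H$-edges from $u_i$ to $\{v',v''\}$. If $s_i\notin\{h_i-1,h_i\}$, one edge to $R$ suffices to arrange (i). An even value of $s_i$ is allowed for every $i$, and $s_i=1$ is allowed for $i=1,2$.

Take $s_1=1$ and any allowed $s_3,\dots,s_d$. Then choose $s_2$ so that $c(v')\equiv c(v'')$. Switching between the edges $u_1v'$ and $u_1v''$ changes both parities, so we can arrange (ii).

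*Case $|M|\ge4$.* Set aside disjoint pairs from $M$ until two or three vertices remain. For each pair $\{v',v''\}$, exactly one of $u_1v'$ and $u_1v''$ will be in $H$. Add $u_2v'$ if this is needed to make $c(v')\equiv c(v'')$, and use no other edge at the pair.

The contributions of the pairs to $S$ are now fixed, so we absorb them into $p$ and apply an earlier case. Finally, for each pair, choose between $u_1v'$ and $u_1v''$ to obtain (ii). ∎

## 3. Proof of Theorem 2

We first spread the vertex values at random over their possible ranges. Within each short interval of values, the absence of large cliques lets us colour with some values to spare. The spare values go to a set of *absorbers*, whose edges are used to give all other vertices their exact colours.

The random threshold rule is due to Frieze, Gould, Karoński and Pfender [6]; see also [2]. Spreading the sums and then correcting them through a special vertex set follows Przybyło's approach to three weights [15].

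### 3.1. Tools

We use McDiarmid's bounded differences inequality, the general Lovász Local Lemma, and the following three results.

**Lemma 6 (rounding).** *Any $x\in[0,1]^{E(F)}$ can be replaced by a $0/1$ vector so that every vertex sum changes by at most $2$. If $F$ is bipartite, every vertex sum can be made to change by less than $1$.*

The first statement is Beck–Fiala rounding [3]. The second follows from total unimodularity of the incidence matrix.

**Lemma 7 (Addario-Berry, Dalal and Reed [1]).** *Let $F$ be a graph, with integers $0\le i(v),j(v)\le d_F(v)/8$ for each vertex $v$. There is a spanning subgraph $H$ such that, for all $v$,*
$$d_H(v)-\lfloor d_F(v)/2\rfloor\in\{-i(v),\,-i(v)+1,\,j(v),\,j(v)+1\}.$$

The theorem in [1] gives degrees in $\{a^-,a^-+1,a^+,a^++1\}$ whenever, at each vertex of degree $d$, we have $a^-\le\lfloor d/2\rfloor\le a^+<d$ and $a^+\le\min\{(d+a^-)/2+1,\ 2a^-+3\}$. These conditions hold for $a^-=\lfloor d/2\rfloor-i$ and $a^+=\lfloor d/2\rfloor+j$ when $d\geq1$. Isolated vertices can be ignored.

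**Lemma 8 (Kelly and Postle [8]).** *There is $\varepsilon_0>0$ such that, for sufficiently large $k$, every $k$-critical graph $J$ with $\omega(J)\le k-\log^{10}k$ has average degree at least $(1+\varepsilon_0)(k-1)-\varepsilon_0\omega(J)-1$.*

Here $k$-critical means that $\chi(J)=k$ and every proper subgraph is $(k-1)$-colourable.

### 3.2. Setup

Put $\delta=\omega(G)+C\omega(G)^{0.998}$, a lower bound for all degrees, and define
$$\theta=\delta^{-1/500},\qquad \mu=\theta^5,\qquad \alpha=\mu^3,\qquad K=\mu^{-7},\qquad \tau=\mu^{30}.$$
We take $C$, and hence $\delta$, large enough for all the estimates below. None of the requirements on $C$ depends on $G$, $a$ or $b$. Since $\delta\le(C+1)\omega(G)$ and $(C+1)^{0.998}\le C$, we have
$$\omega(G)\le(1-\theta)\delta,\qquad d(v)\ge\delta=\mu^{-100}.$$

**Balanced edges.** An edge is *balanced* if the degrees of its ends are within a factor $K$ of each other. A vertex $v$ is *hard* if it has at least $\alpha d(v)$ balanced edges, and *easy* otherwise.

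Let $\Gamma$ be the graph on the hard vertices formed by the balanced edges between them. From now on, $N(v)$ denotes the neighbourhood in $\Gamma$. Put
$$m(v)=|\{u\in N_G(v):d(u)\ge d(v)/K\}|.$$
For hard $v$,
$$m(v)\ge\max\{|N(v)|,\ \alpha d(v),\ \delta\}.\tag{1}$$
To see the last bound, note that $m(v)=d(v)$ if $d(v)\le K\delta$, and otherwise $m(v)\ge\alpha K\delta\ge\delta$.

**Ranges.** Let $t=a/(b-a)$ and $L=1+|t|$, so that $p(v)=\lfloor t\,d(v)\rfloor$. The value $c(v)$ always lies in the real interval
$$Y(v)=[p(v),p(v)+d(v)]\subseteq[-Ld(v),Ld(v)].$$
We will ensure that
$$|c(v)|>Ld(v)/K\quad\text{for all }v.\tag{2}$$
Then $c(u)=c(v)$ implies $d(u)<Kd(v)$ and $d(v)<Kd(u)$. So only balanced edges can have equal values at their ends.

Let $Z(v)=\{y\in Y(v):|y|\le2Ld(v)/K\}$. If $|t|\ge3$, every $y\in Y(v)$ has $|y|\ge Ld(v)/2-1$, so $Z(v)$ is empty. Otherwise $L<4$. In all cases, $Z(v)$ is a possibly empty interval of length at most $16\mu^7d(v)$.

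**Blocks.** Put $\eta=\mu^8/L$. Partition $\mathbb R\setminus\{0\}$ into the *blocks* $\pm[(1+\eta)^j,(1+\eta)^{j+1})$, $j\in\mathbb Z$. The block containing $y$ has length between $\eta|y|/2$ and $\eta|y|$.

A block $I$ is *relevant* to $v$ if it meets $Y(v)\setminus Z(v)$. In that case its length $|I|$ and its points satisfy
$$\mu^{15}d(v)\le|I|\le\mu^8d(v),\qquad |y|>Ld(v)/K\ \text{ for all }y\in I.\tag{3}$$
In particular $|I|\ge\mu^{-85}$, and at most $d(v)+2$ blocks are relevant to $v$.

### 3.3. Pairing nonadjacent vertices

Independent random positions could turn a near-clique into almost a clique inside one block. To prevent this, we will correlate the positions of certain nonadjacent vertices. For hard $v$, let $A(v)=\{u\in N(v):m(u)\ge m(v)\}$.

**Lemma 9.** *There is a partition of $V(G)$ into* cells, *each a single vertex or a pair of hard vertices nonadjacent in $G$, with the following property. For each hard $v$ there is a family $\mathcal S(v)$ of at most $d(v)+1$ subsets of $A(v)$ such that every clique of $\Gamma[A(v)]$ lies in some member, and every member $S$ satisfies*
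$$\sum_{\text{cells }P:\ P\cap S\ne\emptyset}\ \max_{u\in P\cap S}\frac1{m(u)}\le1-\frac{\theta^4}2.\tag{4}$$

*Proof.* Let $\beta=\theta^2$, and define
$$S_0(v)=\{u\in A(v):|N(u)\cap N(v)|\ge(1-\beta)m(v)\},$$
$$T(v)=\{u\in S_0(v):m(u)\le(1+\beta)m(v)\}.$$
Call $v$ *dense* if $|T(v)|\ge(1-\beta)m(v)$.

Select a maximal family of dense vertices $v'$ whose sets $T(v')$ are pairwise disjoint. In each selected $T(v')$, take a maximal family of disjoint pairs that are nonadjacent in $G$. These pairs and all remaining single vertices are the cells. The unpaired vertices of $T(v')$ form a clique of $G$, so there are at most $(1-\theta)m(v')$ of them. Hence $T(v')$ contains at least $(\theta-\beta)m(v')/2$ pairs.

Let $v$ be any dense vertex. There is a selected $v'$ and a vertex $u\in T(v)\cap T(v')$. Then $m(v')\ge m(v)/(1+\beta)$, and by (1),
$$|N(v')\setminus N(v)|\le|N(v')\setminus N(u)|+|N(u)\setminus N(v)|\le\beta m(v')+2\beta m(v).$$
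So $N(v)$ contains at least $(\theta-3\beta)m(v')/2-2\beta m(v)\ge\theta m(v)/4$ pairs. It therefore meets at most $(1-\theta/4)m(v)$ cells.

For any hard $v$, let $\mathcal S(v)$ consist of $S_0(v)$ and the sets $A(v)\cap(N(u)\cup\{u\})$ for $u\in A(v)\setminus S_0(v)$. Every clique of $\Gamma[A(v)]$ lies in one of these sets. Each term in (4) is at most $1/m(v)$, and we check (4) in three cases.

- A set of the second kind has at most $(1-\beta)m(v)+1$ elements, so the sum is at most $1-\beta+1/\delta$.
- If $v$ is dense, the sum for $S_0(v)$ is at most $1-\theta/4$.
- If $v$ is not dense, then $|S_0(v)|\le m(v)$, and fewer than $(1-\beta)m(v)$ of its vertices have $m(u)\le(1+\beta)m(v)$. The sum for $S_0(v)$ is then at most $1-\beta+\beta/(1+\beta)$.

Each bound is at most $1-\beta^2/2$. ∎

### 3.4. A random fractional weighting

Give every vertex $v$ a label $X_v$ uniform on $[0,1]$. For hard $v$, define its *position*
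$$y(v)=p(v)+\tfrac12d(v)+(1-2\mu)\,m(v)\left(X_v-\tfrac12\right)\in Y(v).$$
Its density $f_v$ is at most $1/((1-2\mu)m(v))$.

Labels in different cells are independent. In a cell $\{u,u'\}$ we use a maximal coupling of $y(u)$ and $y(u')$, so that $\Pr(y(u)=y(u')\in I)=\int_I\min(f_u,f_{u'})$ for every interval $I$. Consequently,
$$\Pr\big(y(u)\in I\text{ or }y(u')\in I\big)\le\int_I\max(f_u,f_{u'}).\tag{5}$$

Independently, give each edge *type* $0$, $1$ or $2$ with probabilities $1-2\mu$, $\mu$, $\mu$. Edges of types 1 and 2 get $x_e=1/2$. For an edge $e=uv$ of type 0:

- if $e$ is balanced, set $x_e=1$ when $X_u+X_v>1$, and $x_e=0$ otherwise;
- if $e$ is not balanced, let $x_e$ be the label of its end of smaller degree.

A vertex $v$ is an *absorber* if it is easy, or if it is hard and either $X_v\le\alpha$ or $y(v)\in Z(v)$. Let $W$ be the set of absorbers and $U=V(G)\setminus W$. By (1), a hard vertex is an absorber with probability at most $\alpha+32\mu^4\le2\alpha$.

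**Lemma 10.** *With positive probability, (P1) holds for every vertex $v$, and (P2)–(P6) hold for every hard $v$, every block $I$ relevant to $v$, and every $S\in\mathcal S(v)$.*

- **(P1)** *At least $3\mu d(v)/4$ edges at $v$ have type 1.*
- **(P2)** $\big|p(v)+\sum_{e\ni v}x_e-y(v)\big|\le\tau d(v)$.
- **(P3)** *At least $\mu^7d(v)/2$ balanced edges of type 2 join $v$ to $W$.*
- **(P4)** $|N(v)\cap W|\le3\alpha d(v)$.
- **(P5)** $\sum_{u\in N(v):\,y(u)\in I}m(u)\le(1+3\mu)|I|\,m(v)$.
- **(P6)** *At most $(1-\theta^4/3)|I|-1$ cells contain a vertex $u\in S$ with $y(u)\in I$.*

*Proof.* Write $d=d(v)$. We attach one random quantity to each assertion.

1. The number of type 1 edges at $v$ has mean $\mu d$.
2. Conditional on the labels in the cell of $v$, the sum $p(v)+\sum_{e\ni v}x_e$ has mean $y(v)$. Indeed, this cell contains no neighbour of $v$. So each of the $m(v)$ edges $vu$ with $d(u)\ge d/K$ has conditional mean $\mu+(1-2\mu)X_v$, and every other edge at $v$ has conditional mean $1/2$.
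3. The number of balanced type 2 edges $vu$ with $X_u\le\alpha$ has mean at least $\mu\alpha^2d=\mu^7d$. Every such $u$ lies in $W$.
4. The mean of $|N(v)\cap W|$ is at most $2\alpha d$.
5. The sum in (P5) has mean at most $|I|m(v)/(1-2\mu)$. Our quantity is this sum divided by $Kd$, so that each term is at most 1.
6. By (4) and (5), the number of cells in (P6) has mean at most $(1-\theta^4/2)|I|/(1-2\mu)$.

Let $B_v$ be the event that one of the quantities attached to $v$ differs from its mean (conditional, in item 2) by more than $\tau d$. If $B_v$ does not occur, the assertions for $v$ hold. For (P5), use $\tau Kd^2\le\mu^5|I|m(v)$, which follows from (1) and (3). For (P6), use $\tau d\le\mu^{15}|I|$ and $\mu=\theta^5$.

Regard the labels of one cell as a single random variable, and each edge type as another. These variables are independent. There are at most $d^3$ quantities attached to $v$. Each depends on at most $2d$ variables, after the conditioning in item 2, and changing one variable changes it by at most 2.

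Put $\lambda=\delta^{-2/3}$, and note that $\tau^2=\delta^{-3/5}$ and $\lambda d\ge d^{1/3}$. McDiarmid's inequality gives
$$\Pr(B_v)\le2d^3e^{-\tau^2d/4}\le e^{-2\lambda d}.$$

We apply the Local Lemma with weights $\xi_v=e^{-\lambda d(v)}$. The event $B_v$ depends only on the types of the edges at $v$ and on the cells meeting
$$\Lambda(v)=\{v\}\cup\{u\in N_G(v):d(u)\le Kd(v)\}.$$
If $u\in\Lambda(w)$, then $w\in N_G[u]$ and $d(w)\ge d(u)/K\ge d(u)^{0.93}$. Hence, for each $u$,
$$\sum_{w:\ u\in\Lambda(w)}\xi_w\le(d(u)+1)\,e^{-d(u)^{0.31}}\le1/\delta.$$
So the events depending on a given cell have total weight at most $2/\delta$. The same is true for an edge type, which affects only two events.

Since $B_v$ depends on at most $3d$ variables, the events $B_w$ sharing a variable with it have total weight at most $6d/\delta$. Taking the product over these events,
$$\xi_v\prod_w(1-\xi_w)\ge e^{-\lambda d-12d/\delta}\ge e^{-2\lambda d}\ge\Pr(B_v).$$
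The Local Lemma completes the proof. ∎

Fix an outcome given by Lemma 10. The rest of the proof is deterministic.

### 3.5. Target colours for $U$

Put $r=\lceil3\mu^{-14}\rceil$ and $Q=\lceil4r/\mu\rceil$. Call an integer *reserved* if its residue modulo $Q$ lies in $\{0,\dots,4r-1\}$.

**Lemma 11.** *There is a proper colouring $c^*$ of $\Gamma[U]$ in which each $c^*(v)$ is an unreserved integer in the block containing $y(v)$.*

*Proof.* Fix a block $I$ for which $J=\Gamma[\{v\in U:y(v)\in I\}]$ is nonempty. Then $I$ is relevant to every vertex of $J$. It contains at least
$$|I|-1-4r(|I|/Q+2)\ge(1-2\mu)|I|$$
unreserved integers. As blocks are disjoint, it suffices to prove $\chi(J)<k$, where $k=\lfloor(1-2\mu)|I|\rfloor$.

By (P5), every subgraph $J'$ of $J$ satisfies
$$2|E(J')|\le\sum_{uv\in E(J')}\left(\frac{m(u)}{m(v)}+\frac{m(v)}{m(u)}\right)\le(1+3\mu)\,|I|\,|V(J')|.\tag{6}$$

In any clique of $J$, choose $v$ with $m(v)$ minimum. The other vertices of the clique lie in one member of $\mathcal S(v)$, and they belong to distinct cells. By (P6),
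$$\omega(J)\le(1-\theta^4/3)|I|\le k-1-\theta^4|I|/4.$$
Also $\theta^4|I|/4\ge\log^{10}k$, because $\theta^4\ge\mu\ge|I|^{-1/85}$.

If $\chi(J)\ge k$, then $J$ has a $k$-critical subgraph. By Lemma 8, its average degree is at least
$$k-2+\varepsilon_0\theta^4|I|/4>(1+3\mu)|I|,$$
where we used $\mu=\theta^5$. This contradicts (6). ∎

### 3.6. Realising the colours

**Step 1: partition the edges.** By Lemma 6, split the edges of $G[W]$ into two parts, each with degree at least $d_{G[W]}(w)/2-2$ at every $w\in W$. Define three edge-disjoint graphs:

- $F_1$ consists of the first part and all type 1 edges between $U$ and $W$;
- $F_2$ is the second part;
- $F_3$ consists of the balanced type 2 edges between $U$ and $W$.

Write $d_i$ for degree in $F_i$. By (P1) and (P3),
$$d_1(w)\ge\mu d(w)/3\quad(w\in W),\qquad d_3(v)\ge\mu^7d(v)/2\quad(v\in U).\tag{7}$$

Round $x$ on all remaining edges by Lemma 6. Let $H_0$ consist of the edges rounded to 1, and put $p_0(v)=p(v)+d_{H_0}(v)$. For $v\in U$, define the integer
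$$D(v)=c^*(v)-p_0(v)-\lfloor d_1(v)/2\rfloor.$$
All edges of $F_1\cup F_3$ at $v$ have $x_e=1/2$. So (P2), (3) and Lemma 11 give
$$|D(v)-d_3(v)/2|\le\mu^8d(v)+\tau d(v)+3.$$
By (7), it follows that $1\le D(v)\le d_3(v)$.

**Step 2: choose possible values for the absorbers.** Call $w\in W$ *rich* if $d_{G[W]}(w)\ge40r$, and *poor* otherwise. For an integer $z$, put
$$\Phi_w(z)=\begin{cases}\{z-r,\ z-r+1,\ z+r,\ z+r+1\}&\text{if $w$ is rich},\\ \{z-r,\ z-r+1,\ \dots,\ z+r+1\}&\text{if $w$ is poor}.\end{cases}$$
Also put
$$z_0(w)=p_0(w)+\left\lfloor\frac{d_1(w)}2\right\rfloor+\left\lfloor\frac{d_2(w)}2\right\rfloor+\left\lfloor\sum_{v:\,vw\in F_3}\frac{D(v)}{d_3(v)}\right\rfloor .$$
We will choose integers
$$z^-(w)\in[z_0(w)-d_1(w)/8,\ z_0(w)],\qquad z^+(w)\in[z_0(w),\ z_0(w)+d_1(w)/8].$$
Both intervals lie in $Y(w)$. With $\Phi(w)=\Phi_w(z^-(w))\cup\Phi_w(z^+(w))$, we require:

- **(a)** $z^\pm(w)\notin Z(w)$, and all elements of $\Phi(w)$ are reserved;
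- **(b)** $\Phi(w)\cap\Phi(w')=\emptyset$ for every balanced edge $ww'$ inside $W$.

The set $\Phi_w(z)$ consists of reserved integers whenever the residue of $z$ modulo $Q$ lies in $[r,3r-2]$. Among any $n\ge2Q$ consecutive integers, at least $r\lfloor n/Q\rfloor\ge\mu n/10$ have such a residue. By (7), each of the two intervals therefore contains at least
$$\mu^2d(w)/240-16\mu^7d(w)-1\ \ge\ \mu^2d(w)/300\tag{8}$$
candidates consistent with (a).

Choose greedily, treating first the rich hard absorbers, then the rich easy ones, and then the poor ones.

A rich $w$ has at most $3\alpha d(w)$ balanced edges to earlier absorbers. This follows from (P4) if $w$ is hard, and from the definition if $w$ is easy. Each earlier absorber is rich and has at most 8 values, each of which excludes at most 4 candidates. So (b) excludes at most $96\mu^3d(w)$ candidates.

For a poor $w$, condition (b) excludes at most $40r(4r+4)(2r+2)=O(\mu^{-42})$ candidates. Since $d(w)\ge\mu^{-100}$, both counts are smaller than the bound in (8). Hence the choice is possible.

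**Step 3: decide $F_1$.** Apply Lemma 7 to $F_1$, with $i=j=0$ on $U$, and with $i=z_0-z^-$ and $j=z^+-z_0$ on $W$. We obtain $H_1\subseteq F_1$, numbers $\epsilon(u)\in\{0,1\}$ for all vertices $u$, and $z(w)\in\{z^-(w),z^+(w)\}$ for $w\in W$, such that
$$d_{H_1}(v)=\lfloor d_1(v)/2\rfloor+\epsilon(v)\qquad(v\in U),$$
$$d_{H_1}(w)=\lfloor d_1(w)/2\rfloor+z(w)-z_0(w)+\epsilon(w)\qquad(w\in W).$$

**Step 4: decide $F_3$.** Give each edge of $F_3$ at $v\in U$ the fractional weight $(D(v)-\epsilon(v))/d_3(v)\in[0,1]$. The graph $F_3$ is bipartite, so Lemma 6 rounds this to a subgraph $H_3$ while changing each vertex sum by less than 1. The sums on $U$ are integers and are therefore preserved. Thus
$$p_0(v)+d_{H_1}(v)+d_{H_3}(v)=c^*(v)\qquad(v\in U).\tag{9}$$

For $w\in W$, put $q(w)=p_0(w)+d_{H_1}(w)+d_{H_3}(w)+\lfloor d_2(w)/2\rfloor$. Every edge $vw\in F_3$ is balanced, so (7) gives $d_3(v)\ge\mu^{14}d(w)/2$. Comparing $q(w)$ with the definition of $z_0(w)$, we get
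$$|q(w)-z(w)|\le3+\sum_{v:\,vw\in F_3}\frac1{d_3(v)}\le3+2\mu^{-14}\le r.$$

**Step 5: decide $F_2$.** Apply Lemma 7 to $F_2$. At poor vertices take $i=j=0$. At a rich vertex $w$ take
$$i(w)=q(w)-z(w)+r,\qquad j(w)=z(w)+r-q(w).$$
Both numbers lie in $[0,2r]$, and $d_2(w)\ge20r-2\ge16r$, so the lemma applies. Let $H_2$ be the resulting subgraph, and put $H=H_0\cup H_1\cup H_2\cup H_3$.

**Verification.** No edge of $F_2$ meets $U$, so (9) gives $c(v)=c^*(v)$ for $v\in U$. Steps 4 and 5 give $c(w)\in\Phi_w(z(w))\subseteq\Phi(w)$ for $w\in W$.

Condition (2) holds on $U$ by (3). It holds on $W$ because (a) gives
$$|c(w)|>2Ld(w)/K-r-1\ge Ld(w)/K.$$
So the ends of every unbalanced edge have different values.

The ends of a balanced edge inside $U$ differ by Lemma 11, and the ends of a balanced edge inside $W$ differ by (b). An edge between $U$ and $W$ joins an unreserved value to a reserved one. Hence $c$ is proper, which proves Theorem 2. ∎
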